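\documentclass[12pt, reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb,enumitem}
\usepackage[a4paper,top=3cm,left=3cm,right=3cm]{geometry}
\usepackage{hyperref}
\theoremstyle{plain}
\newtheorem{Theorem}{Theorem}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Remark}[Theorem]{Remark}
\newtheorem{Example}[Theorem]{Example}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\F}{\mathbb F}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fb}{\mathfrak b}
\newcommand{\fq}{\mathfrak q}
\newcommand{\fl}{\mathfrak l}
\newcommand{\cB}{\mathcal B}
\newcommand{\leg}[2]{\left(\frac{#1}{#2}\right)}
\DeclareMathOperator{\Nm}{Nm}
\DeclareMathOperator{\Cl}{Cl}
\DeclareMathOperator{\sign}{sign}

\title[Non-periodic $p$--adic continued fractions]{Non-periodic $p$--adic continued fractions of quadratic irrationals}
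\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The $p$--adic continued fraction algorithm of Murru and Romeo satisfies an analogue of Galois' Theorem, under the hypothesis that the expansion is periodic. Whether this hypothesis holds for all quadratic irrationals (Lagrange's Theorem) was left open. We prove that it does not when $p=11$ or $p\geq 17$, and that no other choice of the two floor functions repairs this. For these primes, except possibly $37$, a positive proportion of the quadratic irrationals of norm $-p$ have a non-periodic expansion. The same is true of the quadratic irrationals of norm $-1$ under Browkin's first algorithm, for every $p\geq 7$.
\end{abstract}

\maketitle

\section{Introduction}
Two theorems describe the periodicity of real continued fractions. By Lagrange's Theorem, the periodic expansions are those of the quadratic irrationals, and Galois' Theorem identifies the purely periodic ones. In $\Q_p$ there are several competing algorithms, surveyed in \cite{ROM}. Lagrange's Theorem is false for those of Schneider \cite{DEW} and Ruban \cite{OO,CVZ}, and the proofs rely on the positivity of the partial quotients. The algorithms introduced by Browkin \cite{BI,BII} have partial quotients of both signs, so these proofs do not apply to them.

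Let $p$ be an odd prime. For $\alpha=\sum a_ip^i\in\Q_p$, with digits $|a_i|\leq\frac{p-1}{2}$, put
\[s(\alpha)=\sum_{i\leq 0}a_ip^i,\qquad t(\alpha)=\sum_{i<0}a_ip^i.\]
Starting from $\alpha_0=\alpha$, the algorithm of \cite{BI}, called \textit{Browkin I}, sets $b_n=s(\alpha_n)$ and $\alpha_{n+1}=1/(\alpha_n-b_n)$. Murru and Romeo \cite{MR} simplified the algorithm of \cite{BII}, called \textit{Browkin II}, to
\begin{equation}\label{MR}
\begin{cases}
b_n=s(\alpha_n) & \text{for $n$ even},\\
b_n=t(\alpha_n) & \text{for $n$ odd},\\
\alpha_{n+1}=\frac{1}{\alpha_n-b_n}.
\end{cases}
\end{equation}
They proved that Algorithm \eqref{MR} terminates on rational numbers. They also proved that, \emph{if the expansion of $\alpha$ is periodic}, then it is purely periodic exactly when $|\alpha|_p\geq1$ and $|\overline\alpha|_p<1$, and they deduced that a periodic expansion of $\sqrt D$, with $p\nmid D$, has pre-period one. On the basis of their computations, they suggested that Lagrange's Theorem fails for all three algorithms. Romeo \cite{ROMII} gave a probabilistic argument to the same effect, noting that no quadratic irrational had been proved non-periodic for any algorithm of this type. Conditions for the periodicity of \textit{Browkin I}, in terms of the signs of the norms of the complete quotients, are given in \cite{CMT} and in the recent paper \cite{BMU}, where the problem is again recorded as open.

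In this paper we prove that the periodicity hypothesis of \cite{MR} cannot be removed when $p=11$ or $p\geq17$, and that it fails often. In Section \ref{sec: red} we write the algorithms as permutations of a set of reduced numbers. In Section \ref{sec: crit} we give an arithmetic criterion for non-periodicity. It shows, for instance, that Algorithm \eqref{MR} is not periodic on
\[\frac{1+\sqrt{7437}}{26}\in\Q_{11}.\]
In Section \ref{sec: prop} we prove that, for $p\notin\{3,5,7,13,37\}$ and for a positive proportion of the rational numbers $\tau$ ordered by height, the roots of $x^2-\tau x-p$ are non-periodic for Algorithm \eqref{MR}. We obtain the same result for the roots of $x^2-\tau x-1$ and \textit{Browkin I}, for all $p\geq7$ (Theorem \ref{main}). In Section \ref{sec: other} we treat $p=37$ and we replace $s$ and $t$ with arbitrary functions. For $p=11$ and all $p\geq 17$, no algorithm of the shape \eqref{MR} satisfies Lagrange's Theorem together with the two Galois-type theorems of \cite{MR}, and none given by floor functions satisfies Lagrange's Theorem at all (Theorem \ref{general}). For Algorithm \eqref{MR}, the primes $3,5,7,13$ remain open, as does the case of square roots of integers.

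Our starting point is classical: a symmetric period has a second centre of symmetry. Legendre used this fact to write integers as sums of two squares. We exclude the second centre by genus theory, in the matrix form due to R\'edei \cite{RED}. The average in Lemma \ref{moment} is estimated by the method of Heath-Brown \cite{HB} and of Fouvry and Kl\"uners \cite{FK}.

\section{Reduced quadratic irrationals}\label{sec: red}
Throughout, $r\in\{1,2\}$ and $N=p^r$. We write $v_p$ for the $p$--adic valuation. If $x\in\Q_p$ is a quadratic irrational, then $\overline x$ is its conjugate and $\Nm(x)=x\overline x$. Periodic means eventually periodic.

Given $S:\Q_p\to\Z[1/p]$ with $v_p(x-S(x))\geq r$ for all $x$, we put
\[T_S(x)=\frac{N}{x-S(x)}\qquad (x\notin\Q).\]
We call $S$ a \emph{floor function} if it is also constant on the cosets of $N\Z_p$. The \emph{standard} floor function is $S(x)=p^{r-1}s(x/p^{r-1})$, and for it we write $T$ instead of $T_S$. The standard $S$ and $T$ are odd functions.

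The map $T$ describes both algorithms. For Algorithm \eqref{MR}, take $r=1$, and let $x_n=\alpha_n$ for even $n$ and $x_n=p\alpha_n$ for odd $n$. Since $t(\alpha)=s(p\alpha)/p$, we have $x_{n+1}=T(x_n)$. For \textit{Browkin I}, the same recurrence holds with $r=2$ and $x_n=p\alpha_n$.

If $S(x)=S(y)$, then $v_p(x-y)\geq r$ and $v_p(T_S(x)-T_S(y))\leq v_p(x-y)-r$. Hence distinct irrational numbers never have the same sequence of partial quotients. It follows that an expansion is periodic, or purely periodic, if and only if the sequence $(x_n)$ is.

\begin{Definition}
A quadratic irrational $x\in\Q_p$ is \emph{reduced} if $v_p(x)\leq0$ and $v_p(\overline x)\geq r$. We denote by $\mathcal R$ the set of reduced numbers, and we put $x^*=-N/\overline x$.
\end{Definition}

The map $x\mapsto x^*$ is an involution of $\mathcal R$, whose fixed points are the elements of norm $-N$. The next lemma is the mechanism behind the Galois-type theorems of \cite{BE,MR}, stated without any periodicity hypothesis.

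\begin{Lemma}\label{reverse}
The map $T_S$ sends $\mathcal R$ into itself. If $S$ is a floor function, $x\in\mathcal R$ and $y=T_S(x)$, then
\[S(y^*)=S(x),\qquad T_S(y^*)=x^*.\]
In this case $T_S$ is a permutation of $\mathcal R$.
\end{Lemma}
\begin{proof}
We have $v_p(y)\leq 0$ and $v_p(S(x))=v_p(x)\leq0$, so $v_p(\overline y)=r-v_p(x)\geq r$. Moreover $y^*=S(x)-\overline x\equiv x\pmod{N\Z_p}$. For a floor function this gives $S(y^*)=S(x)$, and then $T_S(y^*)=-N/\overline x$. Thus $x\mapsto T_S(x)^*$ is an involution of $\mathcal R$, and $T_S$ is bijective.
\end{proof}

\begin{Remark}\label{conj}
By the lemma, the $T$--orbit of $x\in\mathcal R$ is either a cycle or infinite, and the orbits of $x$ and $\pm x^*$ are of the same kind. Since $T(\overline x)=-x^*$, if the orbit of $x$ is infinite then so is that of $\overline x$.
\end{Remark}

From now on $D>1$ is a squarefree integer, prime to $2p$, with a fixed square root $\sqrt D\in\Q_p$. A non-zero rational number \emph{is a norm} if it is the norm of an element of $\Q(\sqrt D)$. Every irrational $x\in\Q(\sqrt D)$ determines rational numbers $P=P(x)$, $Q=Q(x)$, $R=R(x)$ by
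\[x=\frac{P+\sqrt D}{2Q},\qquad D=P^2+4NQR.\]
Then $Qx^2-Px-NR=0$ and $\Nm(x)=-NR/Q$. Passing from $x$ to $x^*$ interchanges $Q$ and $R$. Let $\mathcal Q_D$ be the set of those $x$ for which $P,Q,R\in\Z[1/p]$.

Let $G$ be the group of $2\times2$ matrices over $\Z[1/p]$ with determinant in $\pm N^{\Z}$, acting by M\"obius transformations. Numbers in the same $G$--orbit are called \emph{equivalent}. Each step of $T_S$ is given by an element of $G$ of determinant $-N$.

\begin{Lemma}\label{forms}
Let $x\in\mathcal Q_D$ and $g=\left(\begin{smallmatrix}a&b\\c&d\end{smallmatrix}\right)\in G$. Then $gx\in\mathcal Q_D$ and
\begin{equation}\label{Q}
Q(gx)=Q(x)\,\frac{\Nm(cx+d)}{\det g}.
\end{equation}
If $x$ is reduced, then $P,Q,R$ are integers and $P\equiv\sqrt D\pmod p$.
\end{Lemma}
\begin{proof}
Formula \eqref{Q} follows from $x-\overline x=\sqrt D/Q$. Let $f=QX^2-PXY-NRY^2$. The form $(\det g)\,f\circ g^{-1}$ has coefficients in $\Z[1/p]$, vanishes at $(gx,1)$ and has leading coefficient $Q(gx)$. Hence $gx\in\mathcal Q_D$. If $x$ is reduced, then $v_p(Q)=-v_p(x)\geq0$, and the last claim follows from $P-\sqrt D=2Q\overline x$ and $R=-Qx\overline x/N$.
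\end{proof}

\section{Non-periodic expansions}\label{sec: crit}
\subsection{Symmetric orbits}
We first show that a number of norm $-N$ is non-periodic when its equivalence class has no room for a second centre of symmetry.

\begin{Definition}
A reduced $x\in\mathcal Q_D$ of norm $-N$ is \emph{isolated} if
\begin{enumerate}[label=(\Roman*)]
\item no element of $G$ with negative determinant fixes $x$;
\item the only reduced numbers of norm $-N$ equivalent to $x$ are $x$ and $-x$.
\end{enumerate}
\end{Definition}

\begin{Proposition}\label{isolated}
The $T$--orbit of an isolated number is infinite.
\end{Proposition}
\begin{proof}
Let $x$ be isolated. For $n\in\Z$, put $x_n=T^n(x)\in\mathcal R$ and $d_n=S(x_n)$. Since $x^*=x$, Lemma \ref{reverse} gives
\[x_n^*=x_{-n},\qquad d_n=d_{-n-1}.\]
Suppose that the orbit is a cycle of length $k$. Then $x$ is fixed by an element of $G$ of determinant $(-N)^k$, so $k=2m$ by (I). We have $x_m^*=x_{-m}=x_m$ and $x_m\neq x$, so $x_m=-x$ by (II). Hence $x$ is fixed by an element of determinant $-(-N)^m$, and (I) forces $m=2i+1$. As $S$ and $T$ are odd, $d_{n+m}=-d_n$ for all $n$. Therefore
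\[d_i=d_{-i-1}=-d_{m-i-1}=-d_i.\]
This is impossible, because $v_p(d_i)=v_p(x_i)\leq0$.
\end{proof}

\subsection{An arithmetic criterion}
For a positive divisor $W$ of $D$ and $a\in\Q^\times$, put
\[\chi_W(a)=\prod_{q\mid W}(a,D)_q,\]
where $q$ runs over primes and $(\cdot,\cdot)_q$ is the Hilbert symbol. The character $\chi_W$ is trivial on norms, in particular on $-D$. On integers prime to $W$ it is the Jacobi symbol $\leg aW$. We call $W$ \emph{admissible} if $\chi_W$ is trivial on $-1$, on $p$ and on every prime factor of $D$. Since $\chi_W(-D)=1$, one prime factor of $D$ may be omitted when checking this.

\begin{Lemma}\label{reflection}
Let $x\in\mathcal Q_D$ satisfy $\chi_W(Q(x))=-1$ for some admissible $W$. Then no $\rho\in G$ with $\det\rho=-p^{2k}$, $k\in\Z$, sends $x$ to $\overline x$.
\end{Lemma}
\begin{proof}
Such a $\rho$ interchanges $x$ and $\overline x$, so it has trace zero and eigenvalues $\pm p^k$. Choose $g\in \mathrm{SL}_2(\Z)$ such that $g\rho g^{-1}$ is upper triangular, and let $y=gx$. Then $P(y)/Q(y)=y+\overline y$ lies in $\Z[1/p]$. Hence $Q(y)$ divides $D=P(y)^2+4NQ(y)R(y)$ in $\Z[1/p]$, and $\chi_W(Q(y))=1$. But $\chi_W(Q(y))=\chi_W(Q(x))$ by \eqref{Q}.
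\end{proof}

\begin{Theorem}\label{criterion}
Let $P,Q$ be integers such that $D=P^2+4NQ^2>1$ is squarefree and prime to $2p$, and let $z=P+2Q\sqrt{-N}$. Assume that
\begin{enumerate}[label=\textup{(\alph*)}]
\item $\chi_W(Q)=-1$ for some admissible $W$;
\item if $r=1$, then $D$ has a prime factor $q\equiv3\pmod 4$;
\item if $y$ divides $z$ in $\Z[\sqrt{-N}]$ and $1<y\overline y<D$, then $y\overline y$ is not a norm from $\Q(\sqrt D)$.
\end{enumerate}
Choose $\sqrt D\equiv P\pmod p$. Then $x=(P+\sqrt D)/(2Q)$ is isolated. In particular, $x$ and $\overline x$ have infinite $T$--orbits.
\end{Theorem}
\begin{proof}
We have $v_p(x)\leq0$ and $\overline x=-N/x$, so $x$ is reduced.

Suppose that $g\in G$ fixes $x$ and $\det g<0$. By \eqref{Q}, $\det g$ is a norm. If $r=1$, then $-1$ is not a norm, by (b). So, for both values of $r$, we have $\det g=-Np^{2k}$ for some $k$. Then $\left(\begin{smallmatrix}0&-N\\1&0\end{smallmatrix}\right)g$ sends $x$ to $\overline x$ and has determinant $-N^2p^{2k}$, contrary to Lemma \ref{reflection}. This proves (I).

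Now let $x'=gx$ be reduced of norm $-N$. Replacing $x'$ with $-x'$ if necessary, we can assume that $\det g$ is a power of $-N=\Nm(x)$. By Lemma \ref{forms}, $P'=P(x')$ and $Q'=Q(x')$ are integers, $QQ'$ is a norm, and
\[D=P'^2+4NQ'^2,\qquad P'\equiv P\pmod{2p}.\]
The integers $U=\frac12(D+PP'+4NQQ')$ and $V=D-U$ satisfy
\[UV=N(QP'-Q'P)^2,\qquad p\mid V,\qquad p\nmid U.\]
In particular they are non-negative. Their greatest common divisor $f$ divides $D$, say $D=ef$. Since $N$ is a power of $p$, there are integers $y_1,y_2$ with
\[U=fy_1^2,\qquad V=fNy_2^2,\qquad QP'-Q'P=fy_1y_2,\qquad \gcd(y_1,Ny_2)=1.\]
Put $y=y_1+y_2\sqrt{-N}$ and $z'=P'+2Q'\sqrt{-N}$. Then $y\overline y=e$ and $z\overline{z'}=fy^2$, whence $z\overline y=yz'$. The ideal $(y,\overline y)$ of $\Z[\sqrt{-N}]$ contains the coprime integers $2y_1$ and $e$. Therefore
\[z=yw,\qquad z'=\overline yw,\]
for some $w=w_1+w_2\sqrt{-N}\in\Z[\sqrt{-N}]$ with $w\overline w=f$. Comparing coefficients, we get
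\[4QQ'=y_1^2w_2^2-y_2^2w_1^2=ew_2^2-fy_2^2.\]
Thus $4eQQ'=(ew_2)^2-Dy_2^2$ is a norm, and so is $e$. By (c), either $e=1$ and $z'=z$, or $e=D$ and $z'=\overline z$. Hence $x'=\pm x$, which proves (II). The last assertion follows from Proposition \ref{isolated} and Remark \ref{conj}.
\end{proof}

\begin{Example}
Let $N=p=11$, $P=1$ and $Q=13$, so that $D=7437=3\cdot37\cdot67$. The numbers $-1,3,11,67$ are squares modulo $37$, while $13$ is not. So (a) holds with $W=37$, and (b) is clear. A proper factorization of $z$ would have a factor of norm $3$, $37$ or $67$, and none of these is of the form $y_1^2+11y_2^2$. Hence $(1\pm\sqrt{7437})/26\in\Q_{11}$ are non-periodic for Algorithm \eqref{MR}.
\end{Example}

\begin{Example}
Let $p=7$, $N=49$, $P=13$ and $Q=5$, so that $D=5069=37\cdot137$. The numbers $-1,7,137$ are squares modulo $37$, while $5$ is not, and $37$ is not of the form $y_1^2+49y_2^2$. Hence $(13\pm\sqrt{5069})/70\in\Q_7$ are non-periodic for \textit{Browkin I}.
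\end{Example}

\section{A positive proportion of non-periodic expansions}\label{sec: prop}
The height of a fraction $P/Q$ in lowest terms is $\max(|P|,|Q|)$. There are $O(H^2)$ rational numbers of height at most $H$, so the lower bound in the next theorem has the best possible order of magnitude.

\begin{Theorem}\label{main}
In each of the following cases there is $c=c(p)>0$ such that, for all large $H$, the stated property holds for at least $cH^2$ rational numbers $\tau$ of height at most $H$.
\begin{enumerate}[label=\textup{(\arabic*)}]
\item For $p\notin\{3,5,7,13,37\}$: both roots of $x^2-\tau x-p$ are quadratic irrationals of $\Q_p$ whose expansion by Algorithm \eqref{MR} is not periodic.
\item For $p\geq7$: both roots of $x^2-\tau x-1$ are quadratic irrationals of $\Q_p$ whose \textit{Browkin I} expansion is not periodic.
\end{enumerate}
\end{Theorem}

In the rest of this section $r=1$ in case (1) and $r=2$ in case (2), and implied constants may depend on $p$. We will construct the element $z$ of Theorem \ref{criterion} through its prime factors. The small factors are almost unrestricted, and a bounded number of large factors are used to enforce (a), (b) and (c).

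\subsection{Ideal classes and prime ideals}
Let $F=\Q(\sqrt{-N})$, and let $\mathcal P$ be the set of primes $q\nmid 2p$ that split in $F$. Ideals are ideals of $\mathcal O_F$ prime to $2p$. Let $\cB$ and $\mathcal C$ be the ring class groups of the orders $\Z[\sqrt{-N}]$ and $\Z[2\sqrt{-N}]$. An integral ideal has trivial class in one of these groups exactly when it has a generator in the corresponding order \cite[\S7]{COX}. We write $[\fa]$ for the class in $\cB$, and $\Cl_m$ for the ray class group of $F$ modulo $m$. Both orders contain $4p\mathcal O_F$. Hence the class of an ideal in $\Cl_{4p}$ determines its classes in $\cB$ and $\mathcal C$, as well as its norm modulo $4$.

The hypotheses on $p$ are used only in the following lemma.

\begin{Lemma}\label{class}
If $r=1$, then $|\cB|\geq3$. If $r=2$, then $\cB$ contains a non-trivial square.
\end{Lemma}
\begin{proof}
For $r=1$ we have $|\cB|=h(-4p)$. If $p\equiv3\pmod4$, this class number is odd, and it is $1$ only for $p=3,7$ \cite[Theorem 2.18 and Proposition 3.11]{COX}. If $p\equiv1\pmod 4$, it is even, and it is $2$ only for $p=5,13,37$, by the solution of the class number two problem due to Baker and Stark (see \cite{ST}). For $r=2$, the group $\cB\cong(\Z[i]/p)^\times/\F_p^\times\langle i\rangle$ is cyclic of order $\frac12\left(p-\leg{-1}p\right)\geq4$.
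\end{proof}

If $m=q_1\cdots q_n$ is a product of distinct primes of $\mathcal P$, the homomorphism
\begin{equation}\label{onto}
\Cl_{4pm}\longrightarrow \Cl_{4p}\times\{\pm1\}^n,\qquad \fb\longmapsto\left(\fb,\ \leg{\Nm\fb}{q_1},\ldots,\leg{\Nm\fb}{q_n}\right)
\end{equation}
is surjective. Indeed, an element $\xi\equiv1\pmod{4p}$ can be given arbitrary non-zero residues at the two primes above each $q_i$.

We use the following form of the Chebotarev density theorem, due to Thorner and Zaman \cite[Theorem 1.4 and the preceding discussion]{TZ}. Let $L/F$ be abelian, and let $\Delta$ be $4|\mathrm{disc}\,F|$ times the largest norm of the conductor of a character of $\mathrm{Gal}(L/F)$. There are absolute constants $c_1,c_2,c_3>0$ with these properties. The function $\zeta_L$ has at most one zero $\beta$, counted with multiplicity, in $(1-c_1/\log\Delta,1)$, and this zero comes from a real character. For $y\geq\Delta^{c_2}$, the number of primes of $F$ of norm at most $y$ with a given Artin symbol is
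\begin{equation}\label{TZ}
\frac{\mathrm{Li}(y)\pm\mathrm{Li}(y^\beta)}{[L:F]}\left(1+O\left(e^{-c_3\log y/\log\Delta}+e^{-c_3\sqrt{\log y}}\right)\right),
\end{equation}
where the term with $\beta$ is omitted if $\beta$ does not exist.

\begin{Lemma}\label{primes}
There is an absolute constant $A\geq 8$ with the following property. Let $0<\eta<1$ and let $X$ be large in terms of $p$ and $\eta$. Then there is an odd prime $q_0$ such that, if $m$ is prime to $2pq_0$ and $\max(m^A,X^\eta)\leq y\leq X$, every class of $\Cl_{4pm}$ contains
\[\asymp_{\eta}\frac{y}{|\Cl_{4pm}|\log y}\]
prime ideals of degree one and norm at most $y$. If also $y^2\leq X$, the sum of $1/\Nm\fq$ over the primes of degree one in the class with $y<\Nm\fq\leq y^2$ is $\gg_\eta1/|\Cl_{4pm}|$.
\end{Lemma}
\begin{proof}
Apply the uniqueness of $\beta$ to the compositum of two quadratic extensions. We find $c_4>0$ such that at most one primitive real character of $F$, with conductor of norm at most $X$, has a real zero larger than $1-c_4/\log X$. If this character exists and its conductor has a prime factor not dividing $2p$, let $q_0$ be the rational prime below that factor. Otherwise let $q_0=p$. For large $X$, none of the finitely many characters modulo $4p$ has such a zero. Hence no real character modulo $4pm$ has one.

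Now apply \eqref{TZ} to the ray class field modulo $4pm$. For large $X$ we have $\log\Delta\leq 3(\log y)/A$. So the last factor in \eqref{TZ} lies between $\frac12$ and $\frac32$ if $A$ and $X$ are large. If $\beta$ exists, then $y^\beta\leq e^{-c_4\eta}y$, so the numerator is $\asymp_\eta y/\log y$. The $O(\sqrt y)$ primes of degree two are negligible, because $|\Cl_{4pm}|\ll m^2\leq y^{1/4}$. The last claim follows by partial summation.
\end{proof}

\subsection{The small prime factors}
\begin{Definition}
A \emph{marked ideal} is a pair $(\fa,M)$, where $\fa=\fq_1\cdots\fq_n$ is a product of prime ideals with norms $q_1<\dots<q_n$ in $\mathcal P$, and $M$ is an $n\times n$ matrix over $\F_2$ such that
\[(-1)^{M_{ik}}=\leg{q_k}{q_i}\qquad\text{for } i\neq k.\]
The diagonal of $M$ is arbitrary. The \emph{weight} of $(\fa,M)$ is $2^{-n}/\Nm\fa$. We define $j\in\F_2^n$ by $(-1)^{j_i}=\leg{-1}{q_i}$, and for $e\in\F_2^n$ we put $\fa_e=\prod_{e_i=1}\fq_i$.
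\end{Definition}

Let $\mathcal P_Y$ be the set of primes $q\leq Y$ in $\mathcal P$, and let $\mathcal M_Y$ be the set of marked ideals with all $q_i\in\mathcal P_Y$. Since $\sum_{q\in\mathcal P_Y}1/q=\frac12\log\log Y+O(1)$, the total weight of $\mathcal M_Y$ is
\begin{equation}\label{mass}
\prod_{q\in\mathcal P_Y}\left(1+\frac2q\right)\asymp\log Y.
\end{equation}

\begin{Lemma}\label{moment}
There are positive integers $K$ and $\kappa$, depending only on $p$, with the following property. For all large $Y$ and every odd prime $q_0$, the elements of $\mathcal M_Y$ with
\[\Nm\fa\leq Y^K,\qquad q_0\nmid\Nm\fa,\qquad \dim\ker M\leq\kappa\]
have total weight $\gg\log Y$.
\end{Lemma}
\begin{proof}
Normalize the weights to a probability measure on $\mathcal M_Y$. A prime $q\in\mathcal P_Y$ divides $\Nm\fa$ with probability $2/(q+2)\leq2/5$, and the mean of $\log\Nm\fa$ is $O(\log Y)$. By Markov's inequality and \eqref{mass}, it suffices to show that the mean of $|\ker M|$ is bounded.

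Below, $d$ and $f$ run over the squarefree products of primes of $\mathcal P_Y$. If $\Nm\fa_e=d$, the equation $Me=0$ prescribes the diagonal entries at the primes dividing $d$, and it requires $\leg dq=1$ at the other primes dividing $\Nm\fa$. So the weighted sum of $|\ker M|$ is
\[\sum_d\frac1d\prod_{q\in\mathcal P_Y,\ q\nmid d}\left(1+\frac{1+\leg dq}{q}\right)\leq\Sigma\prod_{q\in\mathcal P_Y}\left(1+\frac1q\right),\qquad \Sigma=\sum_{d,f}\frac{1}{d\,\sigma(f)}\leg df,\]
where $\sigma(f)=\prod_{q\mid f}(q+1)$. It remains to prove that $\Sigma\ll(\log Y)^{1/2}$. Put $Z=(\log Y)^{200}$ and $Z'=\exp((\log Y)^2)$.

For a real non-principal character $\psi$ modulo $k$ we have the classical bound
\[\sum_{q\leq Y}\frac{\psi(q)}q=\log L\left(1+\frac1{\log Y},\psi\right)+O(1)\leq\log\log k+O(1).\]
Away from $2p$, the indicator function of $\mathcal P$ is $\frac12\left(1+\leg{-N}q\right)$. For $d,f>1$, the characters $\leg d\cdot$, $\leg\cdot f$ and their products with $\leg{-N}\cdot$ are non-principal. Hence, for fixed $d>1$, the sum $\sum_f\leg df/\sigma(f)$ is a positive Euler product of size $O(\log d)$. In the same way, $\sum_d\leg df/d\ll\log f$ for fixed $f>1$. For $d=1$, or $f=1$, these sums are $O((\log Y)^{1/2})$. By inclusion and exclusion, the terms with $\min(d,f)\leq Z$ contribute $O((\log Y)^{1/2}+(\log Z)^2)$ to $\Sigma$.

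By Rankin's trick,
\[\sum_{d>Z'}\frac1d\leq Z'^{-1/\log Y}\prod_{q\in\mathcal P_Y}\left(1+\frac3q\right)\ll\frac{(\log Y)^2}{Y}.\]
So the terms with $\max(d,f)>Z'$ contribute $O(1)$, even in absolute value.

For the remaining terms we use the bilinear estimate
\[\sum_{d\leq U}\sum_{f\leq V}\lambda_d\mu_f\leg df\ll UV\min(U,V)^{-1/32},\]
valid for $|\lambda_d|,|\mu_f|\leq1$ supported on odd squarefree integers (\cite[Lemma 4]{HB}; see also \cite[Lemma 15]{FK}). The range $Z<d,f\leq Z'$ splits into $O((\log Y)^4)$ dyadic boxes, and each contributes $O(Z^{-1/32})$. Their total is $O(1)$.
\end{proof}

\subsection{The large prime factors}
We call a marked ideal \emph{good} if
\begin{enumerate}[label=(\Alph*)]
\item there is $w\neq0$ with $w^TM=0$, $w^Tj=0$ and $\leg p{\Nm\fa_w}=1$;
\item $j\neq0$ in the case $r=1$;
\item $[\fa_e]\neq1$ for every $e\neq0$ such that $Me\in\{0,j\}$.
\end{enumerate}

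\begin{Proposition}\label{good}
There is $\eta=\eta(p)\in(0,\frac12)$ such that, for large $X$ and for $q_0$ as in Lemma \ref{primes}, the good marked ideals with $(\Nm\fa)^A\leq X^{1/2}$ and $q_0\nmid\Nm\fa$ have total weight $\gg\log X$.
\end{Proposition}
\begin{proof}
Put $Y=X^\eta$, $L_0=Y^K$ and $L_{i+1}=L_i^{3A}$, where $\eta$ is so small that $L_{\kappa+2}^A\leq X^{1/2}$. We start from the marked ideals of Lemma \ref{moment} and extend them at most $\kappa+2$ times. After $i$ extensions the norms will be at most $L_i$.

The next extension adjoins a prime $\fq$ of degree one, whose norm $q\neq q_0$ lies in $(L_i^A,L_i^{2A}]$. Define $u\in\F_2^n$ and $\epsilon\in\F_2$ by $(-1)^{u_k}=\leg q{q_k}$ and $(-1)^\epsilon=\leg{-1}q$. By quadratic reciprocity, the new data are
\[\fa'=\fa\fq,\qquad M'=\begin{pmatrix}M&u\\ v^T&\delta\end{pmatrix},\qquad j'=(j,\epsilon),\qquad\text{where } v=u+\epsilon j,\]
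and $\delta$ is at our disposal. For each $(\fa,M)$ we will allow at least a quarter of all vectors $u$. For each allowed $u$ we will prescribe $\delta$ and the class of $\fq$ in $\Cl_{4p}$. By \eqref{onto}, this allows a proportion at least $1/(4|\Cl_{4p}|)$ of the ray classes modulo $4p\Nm\fa$. By Lemma \ref{primes}, the sum of $1/q$ over the allowed primes is $\gg1$. Since $(\fa',M')$ determines $(\fa,M)$ and $\fq$, each extension reduces the total weight by at most a constant factor. It remains to describe the choices.

\emph{Step 1: making $M$ invertible.} Take $\epsilon=0$. If $M$ is singular, allow the vectors $u$ that lie neither in the image of $M$ nor in that of $M^T$, and take $\delta=0$. Two proper subspaces cover at most three quarters of $\F_2^n$. The rank increases by two, so the dimension of the kernel decreases by one. If $M$ is invertible, allow every $u$ and take $\delta=1+u^TM^{-1}u$, so that $M'$ is invertible. After $\kappa$ extensions all the matrices are invertible. For an invertible $M$ we write $h=M^{-1}j$.

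\emph{Step 2, only for $r=1$.} Let $\cB_1$ and $\cB_3$ be the sets of classes in $\cB$ that contain an ideal of norm $1$ and $3$ modulo $4$, respectively. Both are non-empty, since $F\neq\Q(i)$. Either $\cB_1=\cB_3=\cB$, or $\cB_1$ is a subgroup of index two with complement $\cB_3$. By Lemma \ref{class}, both sets have at least two elements.

Take $\epsilon=1$, and allow those $u$ for which $v=u+j$ satisfies the two linear equations
\[v^Th=0,\qquad j^TM^{-1}v=0.\]
Take $\delta=1+v^TM^{-1}u$. Then $M'$ is invertible, and $h'=(M^{-1}v,1)$ satisfies $M'h'=j'$ and $j'^Th'=1$. Since $\fq$ divides $\fa'_{h'}$, we can prescribe $[\fq]\in\cB_3$ so that $[\fa'_{h'}]\neq1$. Thus, after this step,
\begin{equation}\label{step2}
M \text{ is invertible},\qquad j^Th=1,\qquad[\fa_h]\neq1.
\end{equation}

\emph{Step 3: creating a kernel.} Take $\epsilon=0$, allow those $u$ with $u^Th=0$, and take $\delta=u^TM^{-1}u$. The kernels of $M'$ and $M'^T$ are spanned, respectively, by
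\[e=(M^{-1}u,1),\qquad w=((M^T)^{-1}u,1).\]
Moreover $w^Tj'=u^Th=0$ and $M'(h,0)=j'$.

If $r=2$, all the primes of $\mathcal P$ are $1$ modulo $4$. So $j'=0$, the matrix $M'$ is symmetric, and $w=e$. By Lemma \ref{class}, we can prescribe $[\fq]$ so that $[\fa'_e]$ is a non-trivial square. This gives (C). Norms of elements of $\Z[pi]$ are squares modulo $p$, hence so is $\Nm\fa'_e$. Quadratic reciprocity then gives (A).

If $r=1$, then (B) follows from \eqref{step2}. We have $\leg pq=\leg{-1}q$ for all $q\in\mathcal P$, so (A) follows from $w^Tj'=0$. The vectors to be considered in (C) are $(h,0)$, $e$ and $e+(h,0)$, and the first is covered by \eqref{step2}. The other two correspond to ideals $\fb\fq$ and $\fb'\fq$, where $\fb,\fb'$ divide $\fa$. Their norms differ modulo $4$, because $j^Th=1$. We need $[\fq]\in\cB_1$ different from $[\fb]^{-1}$ and $[\fb']^{-1}$. If $\cB_1=\cB$, this is possible since $|\cB|\geq3$. Otherwise only one of the two excluded classes lies in $\cB_1$, and $|\cB_1|\geq2$.
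\end{proof}

\subsection{The last prime factor}
One more prime makes the ideal principal, realizes the diagonal of $M$, and gives $\chi_W(Q)$ the required sign.

\begin{proof}[Proof of Theorem \ref{main}]
Let $X=H^2$, and let $(\fa,M)$ be one of the good marked ideals of Proposition \ref{good}. Put $m=\Nm\fa=q_1\cdots q_n$ and $W=\Nm\fa_w$, with $w$ as in (A). Consider the integral ideals $\fl$, prime to $2pm$, such that
\begin{equation}\label{last}
\fa\fl \text{ is trivial in }\mathcal C,\qquad \leg{-(m/q_i)\Nm\fl}{q_i}=(-1)^{M_{ii}}\quad(1\leq i\leq n).
\end{equation}
By \eqref{onto}, they fill a proportion $2^{-n}/|\mathcal C|$ of the classes of $\Cl_{4pm}$. For each of them, $\fa\fl$ has a generator $z=P+2Q\sqrt{-N}$ with $P,Q\in\Z$, unique up to sign. No $q_i$ divides $Q$, since otherwise $q_i$ would divide $z$. As $\leg{-1}W=1$, the sign $\leg QW$ is well defined. It depends only on the ray class of $\fl$, which determines $\pm z$ modulo $4pm$.

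Choose a prime $q\mid W$ and a rational integer $\xi\equiv1\pmod{4pm/q}$ that is a non-residue modulo $q$. Multiplying $\fl$ by $\xi$ preserves \eqref{last} and changes the sign of $\leg QW$. So exactly half of the classes above have $\leg QW=-1$. By Lemma \ref{primes}, these classes contain
\begin{equation}\label{count}
\gg\frac{2^{-n}}{m}\cdot\frac{X}{\log X}
\end{equation}
primes $\fl$ of degree one with norm $\ell\leq X/m$. This quantity is at least $X^{7/8}/\log X$, so we may also require $\ell>X^{1/2}$.

We check the hypotheses of Theorem \ref{criterion} for such a prime. The integer $D=P^2+4NQ^2=m\ell$ is squarefree and prime to $2p$. By \eqref{last}, for all $i$ and $k$, including $i=k$,
\[(q_k,D)_{q_i}=(-1)^{M_{ik}},\qquad(-1,D)_{q_i}=(-1)^{j_i}.\]
Hence (A) says that $\chi_W$ is trivial on $-1,p,q_1,\ldots,q_n$. So $W$ is admissible and (a) holds. Condition (b) is (B). For (c), suppose that $z=yy'$ in $\Z[\sqrt{-N}]$, that both factors have norm larger than $1$, and that one of these two norms is a norm from $\Q(\sqrt D)$. Name the factors so that $\fl$ divides $y'$. Then $y\mathcal O_F=\fa_e$ for some $e\neq0$, and $[\fa_e]=1$. Put $d=y\overline y$. If $d$ is a norm, then $Me=0$. If $D/d$ is a norm, then so is $-d$, and $Me=j$. Both cases contradict (C).

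The ideal $z\mathcal O_F=\fa\fl$ determines $\fl$, $\fa$ and $M$. Summing \eqref{count} and using Proposition \ref{good}, we obtain $\gg X$ pairs $\pm(P,Q)$ that satisfy the hypotheses of Theorem \ref{criterion}, with $P^2+4NQ^2\leq X$. In each pair $P$ and $Q$ are coprime, so the fractions $P/Q$ are distinct. For $r=1$, the numbers $x,\overline x$ of Theorem \ref{criterion} are the roots of the polynomial in (1) with $\tau=P/Q$. For $r=2$, the numbers $x/p,\overline x/p$ are the roots of the polynomial in (2) with $\tau=P/(pQ)$. In both cases $\tau$ has height at most $H$.
\end{proof}

\section{Other choices of the partial quotients}\label{sec: other}
In this section $N=p$. Proposition \ref{isolated} used the symmetry of the digits. We now give an obstruction that does not depend on how the partial quotients are chosen.

Let $x_0\in\mathcal Q_D$ satisfy (I), and let $\Omega$ be the set of reduced numbers equivalent to $x_0$. Let $\Omega^-$ be the subset of the elements of negative norm. It is finite, since its elements have $P^2+4pQR=D$ with $P,Q,R\in\Z$ and $QR>0$. It is also stable under $x\mapsto-x$. We put $\nu(x_0)=\frac12|\Omega^-|$, which is the number of $x\in\Omega^-$ with $Q(x)>0$. By (I), the sign
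\[\theta(x)=\sign(\det g)\,\sign Q(x)\qquad(x=gx_0,\ g\in G)\]
is well defined, and $\theta(-x)=\theta(x)$.

\begin{Lemma}\label{balance}
Let $y_0,y_1,\ldots,y_k=y_0$ be elements of $\Omega$ with $y_{n+1}=p/(y_n-d_n)$ and $d_n\in\Z[1/p]$. Then the sum of $\theta(y_n)$, over those $1\leq n\leq k$ for which $y_n\in\Omega^-$, is zero.
\end{Lemma}
\begin{proof}
By \eqref{Q}, $\theta(y_{n+1})/\theta(y_n)$ is the sign of $\Nm(y_n-d_n)$, which is the sign of $\Nm(y_{n+1})$. So $\theta(y_{n+1})-\theta(y_n)$ equals $2\theta(y_{n+1})$ if $y_{n+1}\in\Omega^-$, and it is zero otherwise. Now sum over $n$.
\end{proof}

\begin{Lemma}\label{odd}
If $p=11$ or $p\geq17$, there are $D$ and $x_0\in\mathcal Q_D$ such that \textup{(I)} holds and $\nu(x_0)$ is odd.
\end{Lemma}
\begin{proof}
If $p\neq37$, Section \ref{sec: prop} provides an isolated $x_0$. Since $\overline x_0=-p/x_0$ is equivalent to $x_0$, the involution $x\mapsto x^*$ preserves $\Omega$. It interchanges $Q$ and $R$, so it acts on the elements of $\Omega^-$ with $Q>0$. By (II) it has exactly one fixed point there, so $\nu(x_0)$ is odd.

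For $p=37$, take
\[D=5181=3\cdot11\cdot157=1+4\cdot37\cdot35,\qquad \sqrt D\equiv-1\pmod{37},\qquad x_0=\frac{-1+\sqrt D}{10}.\]
Then $x_0$ is reduced and has negative norm. No number $-37^k$ is a norm, since $(-37^k,D)_3=-1$. By \eqref{Q}, this gives (I). The numbers $-1,3,11,37$ are squares modulo $157$, while $5$ and $7$ are not. In particular $W=157$ is admissible and $\chi_W(Q(x_0))=-1$.

Let $x\in\Omega^-$ with $Q>0$. We have $P\equiv-1\pmod{74}$ and $|P|<72$, so $P=-1$ and $QR=35$. By \eqref{Q} we have $\chi_W(Q)=-1$, so $Q$ is $5$ or $7$. If $Q=7$, then $x=x_0^*$, so $\overline x_0=\rho x_0$ for some $\rho\in G$. Since $Q(\overline x_0)=-Q(x_0)$, the number $-\det\rho$ is a norm, and therefore $\det\rho=-37^k$. The matrix $\left(\begin{smallmatrix}36&259\\5&37\end{smallmatrix}\right)$ fixes $x_0$ and has determinant $37$, so we can arrange that $k$ is even. This contradicts Lemma \ref{reflection}. Hence $x=x_0$ and $\nu(x_0)=1$.
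\end{proof}

\begin{Example}
For $p=37$ and $x_0$ as above, $\Omega^-=\{\pm x_0\}$ and $\theta$ is constant on this set. By Lemma \ref{balance}, $x_0$ lies on no cycle. Thus $(-1\pm\sqrt{5181})/10\in\Q_{37}$ are non-periodic for Algorithm \eqref{MR}.
\end{Example}

For $s'=s$ and $t'=t$, statements (i) and (ii) below are proved in \cite{MR} under the additional hypothesis that the expansion is periodic.

\begin{Theorem}\label{general}
Let $p=11$ or $p\geq17$. Let $s',t':\Q_p\to\Z[1/p]$ be any functions with $v_p(\alpha-s'(\alpha))>0$ and $v_p(\alpha-t'(\alpha))\geq0$ for all $\alpha$. Then at least one of the following statements is false.
\begin{enumerate}[label=\textup{(\roman*)}]
\item Every quadratic irrational with $|\alpha|_p\geq1$ and $|\overline\alpha|_p<1$ has a purely periodic expansion when the functions are used in the order $s',t',s',\ldots$
\item Every quadratic irrational with $|\alpha|_p>1$ and $|\overline\alpha|_p\leq1$ has a purely periodic expansion when they are used in the order $t',s',t',\ldots$
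\end{enumerate}
If $s'$ is constant on the cosets of $p\Z_p$ and $t'$ is constant on those of $\Z_p$, then some quadratic irrational has a non-periodic expansion for the order $s',t',s',\ldots$ In particular, Lagrange's Theorem fails for Algorithm \eqref{MR}.
\end{Theorem}
\begin{proof}
Take $x_0$ as in Lemma \ref{odd}. The sum $\Phi=\sum_{x\in\Omega^-}\theta(x)$ is twice a sum of $\nu(x_0)$ signs, so $\Phi\neq0$. Put $S_0(x)=s'(x)$ and $S_1(x)=p\,t'(x/p)$, and consider the map
\[\mathcal T(x,i)=(T_{S_i}(x),1-i)\]
of $\Omega\times\{0,1\}$ into itself. As in Section \ref{sec: red}, the orbit of $(x,0)$ describes the expansion of $x$ in (i), and the orbit of $(x,1)$ describes the expansion of $x/p$ in (ii). If both statements were true, $\Omega\times\{0,1\}$ would be a disjoint union of cycles. Summing Lemma \ref{balance} over the finitely many cycles that meet $\Omega^-\times\{0,1\}$, we would get $2\Phi=0$. So some point lies on no cycle, and the first assertion follows.

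Under the additional hypothesis, $S_0$ and $S_1$ are floor functions, so $\mathcal T$ is injective by Lemma \ref{reverse}. A point that lies on no cycle then has an infinite orbit. This orbit contains a point $(x,0)$, and the expansion of $x$ is not periodic.
\end{proof}

\section{Conclusions and further research}
For $p=11$ and $p\geq17$, Lagrange's Theorem fails for Algorithm \eqref{MR} and for every variant obtained by changing its floor functions. We have not settled the primes $3,5,7,13$, nor the primes $3,5$ for \textit{Browkin I}. In these cases the group $\cB$ has order at most two and the construction of Section \ref{sec: prop} breaks down. For the same reason, Theorem \ref{main}(1) does not include $p=37$. We prove nothing about \textit{Browkin II}, to which Lemma \ref{reverse} does not apply. Finally, Lemma \ref{reflection} shows that none of our examples is equivalent to the square root of a rational number. It would be interesting to prove that some square root of an integer has a non-periodic expansion, as the computations of \cite{MR} suggest.

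\end{document}
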